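\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\title[$F_n$ is quasi-isometric to $F$ up to a logarithm]{$\boldsymbol{F_n}$ is quasi-isometric to $\boldsymbol{F}$ up to a logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a bijection between Thompson's group $F$ and the $n$-ary Thompson group $F_n$ that distorts the word metric by at most a logarithmic factor in either direction. Consequently the asymptotic cones of all irreducible fast bump groups are homeomorphic, by maps that are locally bi-H\"older with every exponent less than one. The bijection matches cosets of point stabilizers up to a logarithmic error, and we show that this error is the smallest possible.
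\end{abstract}

\maketitle

\section{Introduction}

For $n\geq2$, the \textbf{$\boldsymbol n$-ary Thompson group} $F_n$ consists of the increasing piecewise linear homeomorphisms of $[0,1]$ whose slopes are powers of $n$ and whose finitely many breakpoints lie in $\Z[1/n]$. Thompson's group $F$ is $F_2$. We fix a finite generating set for each $F_n$, write $|g|$ for word length, and put $d(g,h)=|g^{-1}h|$.

These groups arise from the fast sets of bumps of Bleak, Brin, Kassabov, Moore, and Zaremsky~\cite{fast}. Let $\mathfrak C_n$ be the class of groups generated by an irreducible fast set of $n$ bumps. Belk and Stott~\cite{BS} used diagram groups to identify the members of $\mathfrak C_4$, and Golan has since treated all $n$.

\begin{theorem}[Golan \cite{Golan}]\label{thm:Golan}
For $n\geq2$, every group in $\mathfrak C_n$ is isomorphic to $F_n$.
\end{theorem}

The abelianization of $F_n$ has rank $n$~\cite{Brown}, so this completes the classification of these groups up to isomorphism. Their classification up to quasi-isometry is open. Burillo, Cleary, and Stein~\cite{BCS} showed that natural embeddings between the groups $F_n$ are undistorted, and related quasi-retractions for $F$ and $T$ appear in~\cite{retracts}. Those embeddings are far from being onto, and as far as we know no bijection between two different groups $F_n$ has been shown to come close to a quasi-isometry. We construct one.

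For $p\in\Z[1/n]\cap(0,1)$ there is a unique $i\in\{1,\ldots,n-1\}$ such that $p$ is in the $F_n$-orbit of $i/n$. We call the coset $W_p=\{g\in F_n\mid g(i/n)=p\}$ the \textbf{wall} at~$p$.

\begin{theorem}\label{thm:main}
For each $n\geq3$ there are a bijection $\Psi\colon F\to F_n$ with $\Psi(1)=1$ and a constant $C$ with the following properties.
\begin{enumerate}
\item For $f=\Psi$ and for $f=\Psi^{-1}$, and for all $g\neq h$ in the domain of $f$,
\[
d\bigl(f(g),f(h)\bigr)\leq C\,d(g,h)\,\log\biggl(2+\frac{|g|+|h|}{d(g,h)}\biggr).
\]
\item There is an increasing bijection $\theta$ from the dyadic to the $n$-adic rationals in $(0,1)$ such that $g\in W_p$ implies $d(\Psi(g),W_{\theta(p)})\leq C$, while $\Psi(g)\in W_{\theta(p)}$ implies $d(g,W_p)\leq C\log(2+|g|)$.
\end{enumerate}
\end{theorem}

In particular $\Psi$ preserves word length up to a constant factor. The estimate in (1) is invariant under rescaling, so it passes to asymptotic cones. Together with Theorem~\ref{thm:Golan} this gives the following.

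\begin{cor}\label{cor:cones}
Let $G\in\mathfrak C_m$ and $H\in\mathfrak C_n$, where $m,n\geq2$. There is a single bijection $G\to H$ that induces a homeomorphism of asymptotic cones for every ultrafilter and scaling sequence. This homeomorphism and its inverse are $\alpha$-H\"older on bounded sets for every $\alpha<1$.
\end{cor}

Our second theorem shows that the logarithm in Theorem~\ref{thm:main}(2) is optimal.

\begin{theorem}\label{thm:lower}
Let $2\leq m<n$, let $f\colon F_m\to F_n$ be any function, and let $\theta$ be any bijection from the $m$-adic to the $n$-adic rationals in $(0,1)$. There is $c>0$ such that for every large $N$ some $g$ and $p$ satisfy
\[
|g|\leq N,\qquad f(g)\in W_{\theta(p)},\qquad d(g,W_p)\geq c\log N.
\]
In particular, no quasi-isometry $F_m\to F_n$ induces a bijection of walls up to uniformly bounded Hausdorff distance.
\end{theorem}

We do not decide whether $F$ and $F_n$ are quasi-isometric. The two theorems constrain both possible answers. An invariant that separates the groups must be sensitive to a single logarithmic factor, and a quasi-isometry between them cannot respect the walls.

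The proof of Theorem~\ref{thm:main} starts with a Lipschitz map that turns binary trees into $n$-ary trees. This map forgets some information at each node. We record that information in the shape of a nearby part of the tree, and the logarithm is the distance to that part. The bookkeeping modulo $n-1$ is standard and corresponds to the interval types in~\cite[Section~4.1]{BS}. Always descending into the smaller branch is familiar from data structures~\cite{ST}, and the use of Hall's theorem to obtain bijections of bounded displacement follows Whyte~\cite{Whyte}.

Section~\ref{sec:prelim} describes the groups by trees and collects some counting lemmas. Section~\ref{sec:Phi} constructs the Lipschitz map, and Section~\ref{sec:Psi} converts it into a bijection. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

Fix $n$ and put $k=n-1$. The letter $C$ denotes constants that depend only on $n$ and the generating sets, and may change from line to line.

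\subsection{Trees of intervals}

All intervals are closed and nondegenerate, with endpoints in $\Z[1/n]\cap[0,1]$. An interval $[a/n^\ell,(a+1)/n^\ell]$ with $a\in\Z$ is \textbf{standard} of \textbf{level} $\ell$. The \textbf{class} of an interval is the image of its length under the ring homomorphism $\Z[1/n]\to\Z/k$, represented in $\{1,\ldots,k\}$. Standard intervals have class~$1$.

The nodes of our trees are intervals. Each node is divided into consecutive children at its \textbf{division points}. The root has depth $0$, and the depth of a point is the depth of the node divided at it. We write $z_u$ for the subtree of $z$ at a node $u$.

The \textbf{standard $\boldsymbol n$-ary tree} on a standard interval is given by repeated division into $n$ equal parts. An \textbf{$\boldsymbol n$-ary tree} is obtained from a finite $n$-ary subdivision with standard leaves by attaching the standard tree to each leaf. All of its nodes have class~$1$.

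The \textbf{binarization} $y^\flat$ of an $n$-ary tree $y$ replaces each division into $J_1,\ldots,J_n$ by the bracketing $J_1(J_2(\cdots J_n))$. The \textbf{standard binary trees} are the binarizations of the standard $n$-ary trees. A \textbf{binary tree} is obtained from a finite binary subdivision with standard leaves by attaching standard binary trees. Its class is the class of its root. Its \textbf{atoms} are the roots of its maximal standard subtrees, and $\|z\|$ denotes the number of atoms of $z$.

Let $X$ and $Y$ be the sets of binary and $n$-ary trees on $[0,1]$, with standard trees $x_0$ and $y_0$. The map $g\mapsto g(y_0)$ identifies $F_n$ with $Y$. Matching the usual dyadic tree with $x_0$ defines an increasing bijection $\theta$ from the dyadic to the $n$-adic rationals, and through it $g\mapsto g(x_0)$ identifies $F$ with $X$.

For two trees of the same arity on the same interval, let $\delta(z,z')$ be the number of nodes of $z$ whose subtree is not a subtree of $z'$. The maximal common subtrees partition the interval, so this count is symmetric, and $\delta$ is a metric. For the trees of $g$ and $h$, it is the number of carets in either tree of the reduced tree pair diagram of $g^{-1}h$. The following theorem therefore lets us work with $\delta$ throughout.

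\begin{theorem}[Burillo, Cleary, and Stein \cite{BCS}]\label{thm:BCS}
For $n\geq2$, the word length of an element of $F_n$ is bounded above and below by constant multiples of the number of carets in its reduced tree pair diagram.
\end{theorem}

Note that $\delta(x,x_0)\leq\|x\|\leq k(\delta(x,x_0)+1)$ for $x\in X$. The wall $W_p$ is the set of trees in which $p$ has depth $0$. If $p$ has depth $e$ in $z$, then
\begin{equation}\label{eq:wall}
e\leq\delta(z,W_p)\leq e+1.
\end{equation}
Indeed, exactly $e+1$ nodes contain $p$ in their interior. All but the root must be removed to reach $W_p$, and after removing all of them the remaining subtrees can be reassembled with $p$ at depth $0$.

\subsection{Restrictions}

If $z$ is a binary tree and $K$ is a subinterval of its root, the \textbf{restriction} $z|K$ is the binary tree whose nodes are the nondegenerate intersections of nodes of $z$ with $K$. The following facts are immediate.
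\begin{enumerate}
\item[(R1)] If $K'\subseteq K$ then $(z|K)|K'=z|K'$. Restriction does not increase the depth of a point or of a node.\smallskip
\item[(R2)] A node of $z$ contained in $K$ is a node of $z|K$. A node of $z|K$ containing neither endpoint of $K$ is a node of $z$. In both cases the subtrees agree.
\end{enumerate}

\subsection{Some counting lemmas}

A node of $x\in X$ is \textbf{$\boldsymbol M$-balanced}, where $M\geq1$, if each of its children contains at least $M$ atoms of $x$.

\begin{lemma}\label{lem:balanced}
At most $\|x\|/M$ nodes of $x$ are $M$-balanced.
\end{lemma}

\begin{proof}
The nodes containing at least $M$ atoms form a finite tree with at most $\|x\|/M$ leaves, and the balanced nodes are its branch points.
\end{proof}

Suppose that each $x\in X$ determines a nonnegative function $f$ on some set. We call $f$ \textbf{thin} if for all $\ell\geq C$ at most $C\|x\|2^{-\ell/C}$ elements satisfy $f\geq\ell$. Thinness is preserved by sums with boundedly many terms, and by precomposition with maps whose fibers have bounded size.

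\begin{lemma}\label{lem:thin}
The sum of a thin function over at most $d$ elements, where $d\geq1$, is at most $Cd\log(2+\|x\|/d)$.
\end{lemma}

\begin{proof}
Put $\ell_0=C\log_2(2+\|x\|/d)$, with $C$ as in the definition of thinness. The sum is at most $d\ell_0+\int_{\ell_0}^\infty C\|x\|2^{-\ell/C}\,d\ell$, and the integral is at most a constant times~$d$.
\end{proof}

The last lemma stores a number in a finite set by changing at most one element. Let $Q$ be the set of finite subsets of $\N=\{0,1,\ldots\}$, and let $[s]=\{i\in\N\mid i<s\}$.

\begin{lemma}\label{lem:store}
For each $s\in\{1,2,\ldots,\infty\}$ there is a bijection $\pi_s\colon Q\times[s]\to Q$ with $\pi_s(\emptyset,0)=\emptyset$ such that each $\pi_s(q,i)$ is either $q$ or $q\cup\{m\}$ for some $m<3(i+1)^2(|q|+1)$.
\end{lemma}

\begin{proof}
Join $(q,i)$ to the sets $q\cup\{m\}$, where $m$ runs over the first $2(i+1)^2(|q|+1)$ numbers outside $q$. Spread a total weight of $1$ evenly over these edges. Any element of $Q$ then receives weight at most $\sum_{i\geq0}1/(2(i+1)^2)<1$. Hall's condition follows, and since each $(q,i)$ has finitely many neighbors, \cite{Hall} gives an injection $f\colon Q\times[s]\to Q$ along edges.

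Now let $g(q)=(q,0)$ and $Z=\bigcup_{j\geq0}(f\circ g)^j(Q\setminus\operatorname{im}f)$. The map that equals $g^{-1}$ on $g(Z)$ and $f$ elsewhere is a bijection, as in the Schr\"oder--Bernstein theorem. It sends $(\emptyset,0)$ to $\emptyset$ because $\emptyset\notin\operatorname{im}f$.
\end{proof}

\section{$F_n$ is a Lipschitz retract of $F$}\label{sec:Phi}

In this section and the next we assume $n\geq3$.

\subsection{From binary trees to $n$-ary forests}

To a binary tree $z$ of class $j$ we assign a sequence $\Phi(z)$ of $j$ consecutive $n$-ary trees whose roots partition the root of $z$. The $j-1$ points between these trees are the \textbf{survivors} of $z$. Let $h(z)$ be the least $h\geq0$ such that all survivors have depth less than $h$ in $z$.

If $z$ is standard, $\Phi(z)$ is the standard $n$-ary tree. Otherwise let $z'$ and $z''$ be the left and right subtrees of $z$, of classes $j'$ and $j''$, and concatenate $\Phi(z')$ and $\Phi(z'')$.
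\begin{enumerate}
\item If $j'+j''\leq k$, the result is $\Phi(z)$.\smallskip
\item If $j'+j''>k$, we also \textbf{merge} $n$ of the trees by giving them a common parent. We merge the last $n$ if $h(z')\leq h(z'')$, and the first $n$ otherwise.
\end{enumerate}
The same rule holds inside standard trees, so each node of $\Phi(z)$ is created by a merge at a unique node of $z$. Since $j',j''\leq k$, a merge uses trees from both sides, and any remaining survivors come from a side where $h$ is smallest. Thus
\begin{equation}\label{eq:h}
\begin{aligned}
h(z)&=1+\max(h(z'),h(z''))&&\text{in case (1),}\\
h(z)&\leq1+\min(h(z'),h(z''))&&\text{in case (2).}
\end{aligned}
\end{equation}
We record three consequences of the definition.
\begin{enumerate}
\item[($\Phi$1)] For each node $u$ of $z$, the trees of $\Phi(z_u)$ are subtrees in $\Phi(z)$. If $u$ has class $1$, it is a node of $\Phi(z)$ of no greater depth than in $z$.\smallskip
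\item[($\Phi$2)] Changing the subtree of $z$ at a node of class $1$ changes only the subtree of $\Phi(z)$ at that node.\smallskip
\item[($\Phi$3)] Any bracketing of $n$ trees of class $1$ is sent to their images under a common parent. In particular $\Phi(y^\flat)=y$.
\end{enumerate}
It follows that $\Phi\colon X\to Y$ does not increase $\delta$, and that binarization is a Lipschitz section of it.

\begin{lemma}\label{lem:restrict}
If $c$ is a node of $\Phi(z)$, then $\Phi(z|c)=\Phi(z)_c$.
\end{lemma}

\begin{proof}
We claim that if $K$ is a union of consecutive roots of $\Phi(z)$, then $\Phi(z|K)$ consists of the corresponding trees. The lemma follows by applying this to the subtree of $z$ at which $c$ is created.

The claim is trivial if $K$ is the root of $z$. Otherwise we use induction on the greatest depth of an endpoint of $K$ interior to the root. If $K$ lies on one side of the first division point, the trees in question belong to $\Phi(z')$ or $\Phi(z'')$, and induction applies.

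If not, the two subtrees of $z|K$ are restrictions $z'|K'$ and $z''|K''$, and induction applies to both. In case (1) there is no merge for $z|K$ either. In case (2), $K$ contains the new node. If $h(z')\leq h(z'')$, then $z''|K''=z''$ and $h(z'|K')\leq h(z')$ by (R1), so the same trees are merged. If $h(z')>h(z'')$, then $z'|K'=z'$ and $h(z''|K'')\leq h(z'')$, with the same conclusion.
\end{proof}

\subsection{Depth estimates}

Let $x\in X$ and let $c$ be a node of $\Phi(x)$. Define $t(c)$ to be the number of nodes of $x|c$ whose interior contains a division point of $c$ in $\Phi(x)$. Define $a(c)$ to be the least depth of an atom of $x|c$.

\begin{lemma}\label{lem:ta}
The functions $t$ and $a$ are thin.
\end{lemma}

\begin{proof}
Write $h(u)$ for $h(x_u)$, and suppose $h(u)\geq\ell\geq k$. Starting at $u$, pass to a child with largest $h$ until a merge node is reached. The class drops at each step, so there are at most $k-1$ steps. By~\eqref{eq:h}, both children of this merge node have $h\geq\ell-k$.

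Nodes contained in an atom have $h<k$. By induction, a node with $h\geq jk$ therefore contains at least $2^{j-1}$ atoms for $j\geq1$. For $j\geq2$, it lies at most $k-1$ steps above a $2^{j-2}$-balanced node. So $h$ is thin by Lemma~\ref{lem:balanced}.

Let $c$ be created at the node $u$, with children $u'$ and $u''$. Each division point of $c$ is the division point of $u$ or a survivor of a child. By (R1),
\[
t(c)\leq k\bigl(1+h(u')+h(u'')\bigr).
\]
As $c\mapsto u$ is injective, $t$ is thin.

The atoms of $x$ are nodes of $\Phi(x)$, so $c$ lies in an atom or is a union of atoms. In the first case $a(c)=0$. In the second, if $a(c)\geq\ell$ for an integer $\ell\geq1$, each node of depth $\ell$ in $x|c$ contains an atom of $x$. The children of the root of $x|c$ are $c\cap u'$ and $c\cap u''$, so $u$ is $2^{\ell-1}$-balanced. Hence $a$ is thin.
\end{proof}

\begin{lemma}\label{lem:straddle}
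Let $w$ be a node of $\Phi(x)$, partitioned into finitely many nodes of $\Phi(x)$. Let $T$ be the set of nodes of $\Phi(x)_w$ that properly contain a member of the partition. At most $\sum_{c\in T}t(c)$ nodes of $x|w$ are contained in no member of the partition.
\end{lemma}

\begin{proof}
Given such a node $u$, let $c$ be the smallest node of $\Phi(x)$ containing it. Then $c\in T$, the interior of $u$ contains a division point of $c$, and $u$ is a node of $x|c$ by~(R2).
\end{proof}

\section{$F_n$ is quasi-isometric to $F$ up to a logarithm}\label{sec:Psi}

\subsection{Tame trees}

We first describe where information will be stored. A \textbf{cell} is a standard interval of even level. Each cell has $n^2$ \textbf{subcells} two levels down, so cells are addressed by words in $\{1,\ldots,n^2\}$.

We use two finite $n$-ary trees with the subcells as leaves, called \textbf{patterns}. The pattern $P_0$ is the complete tree of depth two. In the pattern $P_1$, each caret other than the first is attached to the last child of the previous one. Both have $n+1$ carets. The \textbf{inner nodes} of a pattern are those other than its root and leaves. None of them is a cell.

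An $n$-ary tree on a cell is \textbf{tame} if every cell inside it is a node, joined to its subcells by one of the two patterns. A binary tree is tame if it is the binarization of a tame $n$-ary tree. If a tree of either kind has a tame subtree at a node $I$, the \textbf{toggle} $\tau_I$ exchanges the two patterns at $I$. Toggles commute, and they do not affect which nodes have tame subtrees. For a finite set $A$ of cells, $\tau_A$ toggles all members of $A$ contained in the root.

The \textbf{parts} of a node $w$ of an $n$-ary tree $y$ are its $n^2$ subcells if $y_w$ is tame, and its $n$ children otherwise. The \textbf{skeleton} of $y$ consists of the root, its parts, their parts, and so on. Only inner nodes of patterns are omitted, so every node with a tame subtree is in the skeleton. Toggles preserve the skeleton.

The skeleton of a binary tree $z$ of class $1$ is the skeleton of $\Phi(z)$. A skeleton node $w$ is \textbf{free} if $z|w$ is tame. In that case $\Phi(z)_w$ is tame by Lemma~\ref{lem:restrict}, and all cells in $w$ are free. All but finitely many skeleton nodes are cells contained in atoms, and these are free.

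\subsection{Options and registers}

Let $z$ be a binary tree of class $1$, and let $w$ be a skeleton node with parts $w_1,\ldots,w_r$. Everything that we now attach to $w$ depends only on $z|w$.

\subsubsection{Options}
An \textbf{option} at $w$ is a binary tree $\tilde z$ on $w$ such that the root of $\Phi(\tilde z)$ has parts $w_1,\ldots,w_r$ and $\tilde z|w_i=z|w_i$ for all $i$. Thus $z|w$ is an option, and it is this choice of option that we must store.

There are exactly two tame options if $\Phi(z)_w$ is tame and all parts are free, and there are none otherwise. There is always an option that is not tame. To obtain one, binarize the top of $\Phi(z)_w$ over the trees $z|w_i$, but bracket the first division from the left. This works by ($\Phi$3), because $n\geq3$.

The \textbf{crown} of an option is the set of its nodes that lie in no part. An option is determined by the abstract shape of the finite tree of carets at these nodes, together with a marking of the carets that divide at endpoints of parts. Indeed, these data give the shape of the restriction of this finite tree to each $w_i$. That restriction is a top portion of the known tree $z|w_i$, which determines the leaves and the subtrees below them. Hence at most $C8^\ell$ options have a crown of size at most $\ell$, and distinct options have distinct crowns.

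List the non-tame options by increasing size of crown, breaking ties by a fixed ordering of all finite sets of intervals. Let $s_w\in\{1,2,\ldots,\infty\}$ be the length of the list. If $w$ is not free, let $i_w\in[s_w]$ be the position of $z|w$. If its crown has size $\ell$, then
\begin{equation}\label{eq:index}
\log(1+i_w)\leq C\ell.
\end{equation}

\subsubsection{Registers}
Let $\lambda(w)$ be the leftmost of the shallowest nodes of $z|w_1$ that have a tame subtree. It is a free skeleton node by ($\Phi$1) and Lemma~\ref{lem:restrict}. Suppose it lies $j\geq1$ skeleton steps below $w$. The \textbf{register} $R_w$ is the set of cells with addresses
\[
\lambda(w)\,2\,3^j\,\alpha,\qquad \alpha\in\{4,5\}^*,
\]
where $3^j$ is a string of $j$ letters. We enumerate it by $\N$, ordering the words $\alpha$ by length and then lexicographically.

Such an address determines $\lambda(w)$ and $j$, and hence $w$. So distinct skeleton nodes have disjoint registers. Each cell of $R_w$ is free and avoids the endpoints of $\lambda(w)$. By (R2), it is a node of $z$ with a tame subtree. The \textbf{content} $q_w\in Q$ is the set of indices of the cells of $R_w$ that carry $P_1$.

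The point of these definitions is that writing in one register disturbs nothing else.

\begin{lemma}\label{lem:inert}
Let $u$ be a skeleton node and let $I\in R_u$. Then $\Phi(\tau_Iz)=\tau_I\Phi(z)$. Passing from $z$ to $\tau_Iz$ preserves the skeleton, the free nodes, all registers, and all contents other than $q_u$. It also preserves $s_u$, and both $s_w$ and $i_w$ for every non-free~$w$.
\end{lemma}

\begin{proof}
The first statement follows from ($\Phi$2) and ($\Phi$3), and it implies that the skeleton is preserved. For each skeleton node $v$, the tree $z|v$ is either unchanged or toggled at its node $I$. This does not affect its maximal nodes with tame subtrees, or their depths. So the free nodes and the cells $\lambda(w)$ are preserved. The registers are then preserved too, and they are disjoint.

Now let $w$ be non-free or equal to $u$. If $w$ does not contain $I$, then their interiors are disjoint and $z|w$ is unchanged. Otherwise $w$ properly contains $\lambda(u)$, since all skeleton nodes in $\lambda(u)$ are free. Hence $I$ lies in a part of $w$ and avoids the endpoints of that part. By (R2), it is a node of every option at $w$, always with the same subtree. By ($\Phi$2), toggling $I$ is therefore a bijection from the old options to the new ones. It preserves crowns and tameness, so it preserves positions in the list.
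\end{proof}

\subsection{The bijection}

For each skeleton node $w$ we define a new content $q'_w$, and in two cases a bit $b_w$, using Lemma~\ref{lem:store}. Write $s=s_w$.
\begin{enumerate}
\item[(a)] If $\Phi(z)_w$ is not tame, let $q'_w=\pi_s(q_w,i_w)$.\smallskip
\item[(b)] If $\Phi(z)_w$ is tame and some part is not free, let $(q'_w,b_w)=\pi_2^{-1}\pi_s(q_w,i_w)$.\smallskip
\item[(c)] If $\Phi(z)_w$ is tame and all parts are free but $w$ is not, let $(q,b_w)=\pi_2^{-1}\pi_s(q_w,i_w)$ and $q'_w=\pi_2(q,1)$.\smallskip
\item[(d)] If $w$ is free, let $q'_w=\pi_2(q_w,0)$.
\end{enumerate}
Let $A_w\subseteq R_w$ be the set of cells where $q_w$ and $q_w'$ differ. It has at most three elements, and it is empty for all but finitely many $w$ because $\pi_2(\emptyset,0)=\emptyset$.

Define $\Psi(z)$ to be the tree obtained from $\Phi(z)$ by toggling every $A_w$ and by placing the pattern $P_{b_w}$ at each $w$ in cases (b) and (c). These changes involve distinct cells, since registers consist of free cells. The tree $\Psi(z)$ has the same skeleton as $z$.

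Let $v$ be a skeleton node, and let $A$ be the union of the sets $A_w$ over the skeleton nodes $w$ that properly contain $v$. Then
\begin{equation}\label{eq:local}
\Psi(z)_v=\tau_A\Psi(z|v)=\Psi\bigl(\tau_A(z|v)\bigr).
\end{equation}
The first equality holds because the data at nodes in $v$ depend only on $z|v$. The second follows by applying Lemma~\ref{lem:inert} once for each toggle.

\begin{prop}\label{prop:bijection}
For each interval $J$ of class $1$, the map $\Psi$ is a bijection from the binary trees on $J$ to the $n$-ary trees on $J$. Moreover $\Psi(x_0)=y_0$.
\end{prop}

\begin{proof}
We show that each $y$ has exactly one preimage. We use induction on the number of skeleton nodes of $y$ whose subtree is not the standard tree on a cell.

Suppose first that $y$ is the standard tree on a cell, so that $\Psi(y^\flat)=y$. If $\Psi(z)=y$, then $\Phi(z)$ is tame and every $q'_w$ is empty. A minimal non-free node would fall under (c), where $q'_w\neq\emptyset$. So all nodes are free, every $q_w$ is empty by (d), and $z=y^\flat$.

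Now let the root $J$ of $y$ have parts $w_1,\ldots,w_r$. By induction, each $y_{w_i}$ has a unique preimage $\bar z_i$. By~\eqref{eq:local}, we have $\Psi(z)=y$ exactly when the following hold:
\begin{itemize}
\item the root of $z$ has parts $w_1,\ldots,w_r$;
\item $\tau_{A_J}(z|w_i)=\bar z_i$ for all $i$;
\item if $y$ is tame, then $\Psi(z)$ and $y$ have the same pattern $P_b$ at $J$.
\end{itemize}
Each $\Phi(\bar z_i)$ differs from $y_{w_i}$ by toggles. So by ($\Phi$3) there is a binary tree with parts $w_i$ and restrictions $\bar z_i$. By Lemma~\ref{lem:inert}, any preimage of $y$ agrees with this tree in its register $R_J$, its number $s_J$, and the set of its parts that are free. The new content $q'_J$ must be the content of $R_J$ in $\bar z_1$.

What remains to be chosen is the old content $q_J$, which determines the trees $z|w_i$, and then an option. If $y$ is not tame, rule (a) is a bijection from these choices to the values of $q'_J$. If $y$ is tame and some $\bar z_i$ is not, rule (b) is a bijection from them to the values of $(q'_J,b)$. If $y$ and all the $\bar z_i$ are tame, rules (c) and (d) together are such a bijection. In that case the second coordinate of $\pi_2^{-1}(q'_J)$ says which rule applies, and under (d) the bit $b$ selects one of the two tame options. Hence exactly one choice gives~$y$.
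\end{proof}

\subsection{The proof}

Let $x\in X$. For a skeleton node $w$, let $T_w$ consist of $w$ together with the inner nodes of its pattern if $\Phi(x)_w$ is tame. Define the \textbf{cost} of $w$ by
\[
\kappa(w)=\sum_{c\in T_w}t(c)+a(w_1)+\log(1+|q_w|),
\]
and note that $\kappa(w)\geq1$.

\begin{lemma}\label{lem:cost}
The function $\kappa$ is thin. Each $I\in A_w$ lies at most $C\kappa(w)$ skeleton steps below $w$, and has depth at most $C\kappa(w)$ in $x|w_1$.
\end{lemma}

\begin{proof}
A cell carrying $P_1$ is a node of $\Phi(x)$ that lies in no atom of $x$. There are fewer than $\|x\|$ such nodes and the registers are disjoint, so $\sum_w|q_w|\leq\|x\|$. Thus $\log(1+|q_w|)$ is thin, and so is $\kappa$ by Lemma~\ref{lem:ta}.

Either an atom or its left child is a cell. So $\lambda(w)$ has depth at most $a(w_1)+1$ in $x|w_1$, and by ($\Phi$1) it lies $j\leq a(w_1)+2$ skeleton steps below $w$. If $w$ is not free, Lemma~\ref{lem:straddle} and~\eqref{eq:index} give $\log(1+i_w)\leq C\kappa(w)$. In all cases, Lemma~\ref{lem:store} now shows that the index $m$ of $I$ in $R_w$ satisfies $\log(1+m)\leq C\kappa(w)$. The address of $I$ extends that of $\lambda(w)$ by at most $1+j+\log_2(1+m)$ letters. Each letter accounts for one skeleton step and at most $n^2$ binary steps.
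\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x\neq x'$ in $X$ and put $N=\|x\|+\|x'\|$. A \textbf{cut} is a finite partition $\V$ of $[0,1]$ into intervals that are skeleton nodes of both trees. A node is \textbf{above} $\V$ if it properly contains a member of $\V$. Let $S$ be the total cost of the skeleton nodes above $\V$, in $x$ and in $x'$. By Lemmas~\ref{lem:thin} and~\ref{lem:cost},
\begin{equation}\label{eq:S}
|\V|\leq Cd\qquad\Longrightarrow\qquad |\V|+S\leq Cd\log(2+N/d).
\end{equation}
Let $A$ be the union of the sets $A_w$ over the skeleton nodes of $x$ above $\V$, and define $A'$ in the same way for $x'$.

We obtain cuts as follows. Suppose two $n$-ary trees have the skeletons of $x$ and $x'$, and that $[0,1]$ is partitioned into roots of common subtrees. Any member that is missing from one of the skeletons is an inner node of a pattern, and we replace it by the leaves of that pattern below it. These have tame subtrees in both trees. The result is a cut with at most $n^2$ times as many members.

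\smallskip
\noindent\textit{The estimate for $\Psi$.} Let $d=\delta(x,x')$. Applying $\Phi$ to the $d+1$ maximal common subtrees partitions $[0,1]$ into at most $k(d+1)$ roots of common subtrees of $\Phi(x)$ and $\Phi(x')$. Refine this to a cut $\V$. Then $|\V|\leq Cd$ and $x|v=x'|v$ for every $v\in\V$.

By~\eqref{eq:local}, the trees $\Psi(x)_v$ and $\Psi(x')_v$ differ only by toggles at members of $A\cup A'$. By Lemma~\ref{lem:cost}, a toggle at a member of $A_w$ moves such a tree by at most $C\kappa(w)$. Hence $\delta(\Psi(x),\Psi(x'))\leq|\V|+CS$, and~\eqref{eq:S} gives
\begin{equation}\label{eq:forward}
\delta\bigl(\Psi(x),\Psi(x')\bigr)\leq Cd\log(2+N/d).
\end{equation}

\smallskip
\noindent\textit{The estimate for $\Psi^{-1}$.} Now let $d=\delta(\Psi(x),\Psi(x'))$. Refine the roots of the $kd+1$ maximal common subtrees of $\Psi(x)$ and $\Psi(x')$ to a cut $\V$, so that $|\V|\leq Cd$. By~\eqref{eq:local} and Proposition~\ref{prop:bijection},
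\[
\tau_A(x|v)=\tau_{A'}(x'|v)\qquad\text{for every }v\in\V.
\]
Fix a binary bracketing of the members of $\V$. Form $\hat x$ by attaching the trees $x|v$ to it, and $\hat x'$ by attaching the trees $x'|v$.

If $w$ is above $\V$ and $I\in A_w$ lies in $v\in\V$, then $v\subseteq w_1$. So $I$ has depth at most $C\kappa(w)$ in $x|v$, by (R1) and Lemma~\ref{lem:cost}. The same holds for $x'$, and therefore $\delta(\hat x,\hat x')\leq|\V|+CS$. By (R2), every subtree of $x$ lying in a member of $\V$ is a subtree of $\hat x$. Lemma~\ref{lem:straddle} then gives $\delta(x,\hat x)\leq S$, and likewise $\delta(x',\hat x')\leq S$. Using~\eqref{eq:S} again,
\begin{equation}\label{eq:backward}
\delta(x,x')\leq Cd\log(2+N/d).
\end{equation}

\smallskip
\noindent\textit{Lengths.} Take $x'=x_0$, and put $L=\delta(x,x_0)$ and $L'=\delta(\Psi(x),y_0)$. Then $N\leq CL$, so~\eqref{eq:forward} gives $L'\leq CL$. From~\eqref{eq:backward} we get $L/L'\leq C\log(2+CL/L')$, which bounds $L/L'$. Thus in general $N$ is comparable to the sum of the two word lengths, in $F$ and also in $F_n$. Part (1) follows from \eqref{eq:forward}, \eqref{eq:backward}, and Theorem~\ref{thm:BCS}.

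\smallskip
\noindent\textit{Walls.} If $p$ has depth $0$ in $x$, then it has depth $0$ in $\Phi(x)$. It is therefore an endpoint of a part of the root, and has depth at most $n$ in $\Psi(x)$. Conversely, if $p$ has depth $0$ in $\Psi(x)$, it is again an endpoint of a part of the root. By Lemma~\ref{lem:straddle}, its depth in $x$ is less than $\kappa([0,1])$, which is at most $C\log(2+\|x\|)$ by Lemma~\ref{lem:thin}. Part (2) now follows from~\eqref{eq:wall}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cones}]
Base all asymptotic cones at the identity. The function $d\mapsto d\log(2+2R/d)$ tends to $0$ with $d$. So by Theorem~\ref{thm:main}(1), the maps $\Psi$ and $\Psi^{-1}$ induce mutually inverse maps between the cones of $F$ and $F_n$. On the ball of radius $R$, both have modulus of continuity $Cd\log(2+2R/d)$, which makes them $\alpha$-H\"older for every $\alpha<1$. This property is preserved by composition and by bi-Lipschitz maps, so Theorem~\ref{thm:Golan} finishes the proof.
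\end{proof}

\section{The logarithmic error on walls is necessary}\label{sec:lower}

The root of an $n$-ary tree is divided at one point from each of the $n-1$ orbits of $n$-adic rationals. We use the pigeonhole principle to find small $m$-ary trees whose shallow points correspond to too few of these orbits.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Identify $F_m$ with the $m$-ary trees on $[0,1]$ built from standard $m$-adic intervals, and $F_n$ with $Y$. Color each $m$-adic rational $p\in(0,1)$ by the class of $[0,\theta(p)]$ in $\Z/(n-1)$.

Fix $b$ with $m^b\geq(n-1)^{m-1}$, let $e\geq1$, and put $\ell=e+b$. Divide the points $a/m^\ell$ with $0<a<m^\ell$ into $(m^\ell-1)/(m-1)$ consecutive runs of length $m-1$. At most $m^b$ sequences of colors occur on these runs. We can therefore choose $(m^e-1)/(m-1)$ runs with the same sequence of colors.

The chosen runs contain $m^e-1$ points, which use at most $m-1$ colors. They divide $[0,1]$ into $m^e$ intervals. Each of these is a union of standard intervals of level $\ell$ whose number is congruent to $1$ modulo $m-1$, so it has an $m$-ary subdivision with these as leaves. Assemble the $m^e$ subdivisions under a complete tree of depth $e$. We obtain an element $g\in F_m$ in whose tree the points of depth less than $e$ are exactly the chosen ones. By Theorem~\ref{thm:BCS}, $|g|$ is at most a constant multiple of $m^e$.

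The children of the root of $f(g)$ have class $1$, so its $n-1$ division points correspond to all $n-1$ colors. Since $m<n$, one of them is $\theta(p)$ for a point $p$ that was not chosen. Then $f(g)\in W_{\theta(p)}$, while $\delta(g,W_p)\geq e$ by~\eqref{eq:wall}. Taking $e$ as large as the bound $|g|\leq N$ allows proves the first statement.

Finally, suppose $f$ is a quasi-isometry and the Hausdorff distances between $f(W_p)$ and $W_{\theta(p)}$ are uniformly bounded. Then $f(g)\in W_{\theta(p)}$ implies a uniform bound on $d(g,W_p)$, contradicting the first statement.
\end{proof}

\end{document}
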